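\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{main}{Theorem 1}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fc}{{\mathfrak c}}

\title[An Undecidability Theorem for Binary Forms]{An Undecidability Theorem for Binary Forms of Given Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effective Birch--Merriman theorem is shown not to extend to arbitrary finitely generated domains. In every degree $n\ge 3$, the existence of a binary form with given discriminant and given root field is undecidable over a fixed finitely generated subring of $\Z[t]$.
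\end{abstract}
\maketitle

\section{Introduction}

In 1972, Birch and Merriman (\cite{BM}) showed that the integral binary forms of given degree and given nonzero discriminant fall into finitely many $\GL_2(\Z)$-classes. Their argument gave no way of finding the classes. Gy\H{o}ry (\cite{Gy}) proved an effective theorem for monic polynomials at about the same time. In 1991, Evertse and Gy\H{o}ry (\cite{EG1}) obtained one for all binary forms, over the $S$-integers of any number field.

Much of this theory has since been carried over to finitely generated domains of characteristic zero. Evertse and Gy\H{o}ry solved the unit equation effectively over every such domain (\cite{EG2}). They went on to determine effectively the monic polynomials with given discriminant and with roots in a given field, over a large class of such domains which need not be integrally closed (\cite{EG3}). For binary forms, the only general result known to us is an ineffective finiteness theorem over integrally closed domains (see \cite{EG4}). This leaves the problem of whether the discriminant equation for binary forms can be solved effectively over an arbitrary finitely generated domain. One might expect that it can, since the cross-ratios of the roots satisfy a unit equation and can therefore be computed. We will show that it cannot.

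For a ring $A$, let $V_n(A)$ be the module of binary forms of degree $n$ with coefficients in $A$. Matrices act on the right by
$$
(F\circ g)(x,y)=F(ax+by,\,cx+dy),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$
The discriminant of $F=\prod_{i=1}^n(\beta_ix-\alpha_iy)$ is $\Delta(F)=\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2$, and for a scalar $\kappa$ we have
\begin{equation}\label{scale}
\Delta(\kappa F\circ g)=\kappa^{2n-2}(\det g)^{n(n-1)}\Delta(F).
\end{equation}

\begin{defn}
Let $A$ be a domain with fraction field $K$, let $L/K$ be an extension of degree $n$, and let $\delta\in A$ be nonzero. A form $F\in V_n(A)$ is {\bf of type $(L,\delta)$} if
\begin{enumerate}
\item $F$ is irreducible over $K$ and has a linear factor over $L$; and
\item $\Delta(F)=\delta$.
\end{enumerate}
\end{defn}

Our result is the following.

\begin{main}
Let $n\ge3$. There are a finitely generated subring $A\subset\Z[t]$ with fraction field $\Q(t)$ and an extension $L/\Q(t)$ of degree $n$ with the following property. No algorithm, given a nonzero $\delta\in A$, decides whether $V_n(A)$ contains a form of type $(L,\delta)$. Nor does any algorithm decide whether these forms lie in finitely many $\GL_2(A)$-classes.
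\end{main}

In particular, no computable function of $\delta$ bounds the size of the smallest such form. The ring $A$ has Krull dimension two, which is least possible. It is not integrally closed, and we do not settle the corresponding problem for integrally closed domains.

The ring is made by gluing together finitely many sections of the affine line over $\Z$ and imposing linear conditions on the derivatives along them. In Section \ref{orbits}, we show that a form of suitable type produces one integral form of fixed discriminant for each section. We then use the Birch--Merriman theorem to show that linear relations among such forms are rigid enough to single out an element of $\GL_2(\Z)$. In Section \ref{encode}, we use unipotent elements to express a Diophantine equation through these relations, and we conclude with Matiyasevich's theorem (\cite{Mat}).

\section{Comparison with other discriminant equations}

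We begin by checking that a lack of normality does no harm in dimension one.

\begin{proposition}
Let $A$ be a finitely generated domain whose fraction field $K$ is a number field, and let $L/K$ have degree $n\ge 3$. There is an algorithm that decides, given $\delta$, whether $V_n(A)$ contains a form of type $(L,\delta)$.
\end{proposition}
\begin{proof}
The integral closure of $A$ is a ring of $S$-integers $\fo_S$, and $A$ contains a nonzero ideal $\fc$ of $\fo_S$. By \cite[Theorem 3]{EG1}, one can compute forms $F_1,\dots,F_r$ such that every element of $V_n(\fo_S)$ with discriminant $\delta$ is $uF_j\circ g$ for some $j$, some $u\in\fo_S^*$ and some $g\in\SL_2(\fo_S)$. By \eqref{scale}, there are finitely many possibilities for $u$, and they can be computed. The type of $uF_j\circ g$ does not depend on $g$. Whether its coefficients lie in $A$ depends only on the image of $g$ in the finite group $\SL_2(\fo_S/\fc)$, onto which $\SL_2(\fo_S)$ surjects. So only finitely many cases need to be tested.
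\end{proof}

In higher dimension, the quotient of the integral closure by $A$ can be infinite, and then even the finiteness of the number of classes fails. Write $u(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$, so that $(F\circ u(s))(x,y)=F(x,y+sx)$.

\begin{proposition}\label{infinite}
Let $A$ be a domain of characteristic zero with fraction field $K$, and let $J$ be an additive subgroup of $K$ such that $J/(J\cap A)$ is infinite. If $n\ge3$ and $F\in V_n(K)$ has nonzero discriminant, then the forms $F\circ u(s)$ with $s\in J$ lie in infinitely many $\GL_2(A)$-orbits.
\end{proposition}
\begin{proof}
The stabilizer of $F$ in $\GL_2(K)$ is finite. If there were finitely many orbits, the matrices $u(s)$ would therefore lie in finitely many cosets $g\GL_2(A)$. But $u(s)$ and $u(s')$ lie in the same coset only when $s-s'\in A$.
\end{proof}

Monic polynomials behave differently. Let $A$ be a finitely generated domain of characteristic zero with integral closure $\widetilde A$, and suppose that the group $(\frac1nA\cap\widetilde A)/A$ is finite. It is proved in \cite{EG3} that the monic polynomials of degree $n$ over $A$ with given nonzero discriminant and with roots in a given finite extension form finitely many classes under translation, and that these classes can be computed. The ring of Theorem 1 satisfies this hypothesis, because $\Z[t]/A$ will be torsion-free. Thus, over one and the same ring, the discriminant equation is effectively solvable for monic polynomials and undecidable for binary forms.

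\section{Finiteness and rigidity for integral forms}\label{orbits}

Fix $n\ge3$. Choose an irreducible $F_0\in V_n(\Z)$ whose discriminant $D$ is squarefree and whose Galois group is $S_n$. Such forms exist in every degree (see Kedlaya \cite{Ked}). Let $E$ be the number field generated by a root of $F_0$, and put $L=E(t)$. We write
$$
\cF=\{G\in V_n(\Z)\mid \Delta(G)=D \text{ and $G$ is irreducible over $\Q$}\}.
$$
For $F\in V_n(\Z[t])$ and $i\in\Z$, we denote by $F|_i\in V_n(\Z)$ the result of setting $t=i$.

\begin{proposition}\label{content}
Let $Q\in\Z[t]$ be monic and squarefree, and suppose that each of its irreducible factors has degree prime to $n!$. Let $F\in V_n(\Z[t])$ be of type $(L,DQ^{2n-2})$. Then $F=QG$, where $G\in V_n(\Z[t])$ and $G|_i\in\cF$ for all $i\in\Z$.
\end{proposition}
\begin{proof}
Let $\beta x-\alpha y$ be a linear factor of $F$, with $\alpha,\beta\in E[t]$ coprime. Let $\beta_jx-\alpha_jy$, for $1\le j\le n$, be its conjugates over the Galois closure $E'$ of $E$. By the Gauss lemma,
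$$
F=c\prod_{j=1}^n(\beta_jx-\alpha_jy)\quad\text{with } c\in\Q[t].
$$
An irreducible factor $\pi$ of $Q$ remains irreducible over $E'$, by the hypothesis on its degree. The group $S_n$ fixes $\pi$ and permutes the determinants $\alpha_j\beta_{j'}-\alpha_{j'}\beta_j$ transitively up to sign. So they all vanish to the same order $b\ge0$ at $\pi$. If $c$ vanishes to order $a\ge0$, then comparing discriminants gives
$$
2n-2=(2n-2)a+n(n-1)b.
$$
Since $n(n-1)>2n-2$, we have $b=0$ and $a=1$. Thus $Q$ divides $F$ over $\Q[t]$, and also over $\Z[t]$ because $Q$ is monic.

The quotient $G$ has discriminant $D$, and so does each $G|_i$. The roots of $G|_i$ are the conjugates of $[\alpha(i):\beta(i)]$. They are distinct since $D\ne0$, so $G|_i$ is irreducible.
\end{proof}

We will need the following finiteness theorem.

\begin{theorem}\label{BMthm} (\cite[Theorem 1]{BM}.)
The forms in $V_n(\Z)$ with a given nonzero discriminant lie in finitely many $\SL_2(\Z)$-orbits.
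\end{theorem}

All the $\SL_2(\C)$-orbits in the hypersurface $\{\Delta=D\}$ of $V_n(\C)$ have dimension three, so all of them are closed. By Theorem \ref{BMthm}, the set $Z=\cF\circ\SL_2(\C)$ is a finite disjoint union of closed orbits. Fix $d\ge1$ such that $Z$ is cut out by polynomials of degree at most $d$. Let $N$ be the dimension of the space of polynomials of degree at most $d$ on $V_n(\C)$.

For an integer $M\ge1$, let $\Gamma_M\subset\SL_2(\Z)$ be the group generated by $u(M)$ and its transpose. It is Zariski dense in $\SL_2$. Hence we can choose $h_1=1,h_2,\dots,h_N\in\Gamma_M$, with repetitions allowed, such that every polynomial of degree at most $d$ vanishing at the points
$$
F_l=F_0\circ h_l\qquad(1\le l\le N)
$$
vanishes on all of $F_0\circ\SL_2(\C)$. The $F_l$ span $V_n(\Q)$, because $V_n$ is an irreducible representation. It will matter later that $N$ does not depend on $M$.

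\begin{defn}
A tuple $(G_1,\dots,G_N)$ in $V_n(\Q)$ is a {\bf frame} if it satisfies every $\Q$-linear relation satisfied by $(F_1,\dots,F_N)$. The {\bf operator} of the frame is the unique linear endomorphism $\lambda$ of $V_n(\Q)$ with $\lambda F_l=G_l$ for all $l$.
\end{defn}

\begin{proposition}\label{rigid}
Let $\lambda$ be the operator of a frame all of whose members lie in $\cF$. Then there are $\eta\in\{\pm1\}$ and $g\in\GL_2(\Z)$ such that $\lambda F=\eta F\circ g$ for all $F$.
\end{proposition}
\begin{proof}
By the choice of the $h_l$, the map $\lambda$ sends $F_0\circ\SL_2(\C)$ into $Z$. By connectedness, the image lies in the orbit of $G_1$. The map $h\mapsto G_1\circ h$ is a finite \'etale cover of this orbit, and $\SL_2(\C)$ is simply connected. So there is a unique morphism of varieties $\varphi:\SL_2\to\SL_2$ with $\varphi(1)=1$ and
\begin{equation}\label{lift}
\lambda(F_0\circ h)=G_1\circ\varphi(h).
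\end{equation}
By uniqueness, $\varphi$ is defined over $\Q$.

We first bound the degree of $\varphi$. Filter $\Q[\SL_2]$ by the degree in the matrix entries. The associated graded ring is $\Q[a,b,c,d]/(ad-bc)$. This is a domain, and $\Q$ is algebraically closed in its fraction field. Since $G_1$ has no nontrivial rational zero, it has no nontrivial zero in that field. It follows that
$$
\deg G_1(v,w)=n\max(\deg v,\deg w)
$$
for $v,w\in\Q[\SL_2]$ not both zero. If $(v,w)$ is a column of $\varphi$, then $G_1(v,w)$ is the coefficient of $x^n$ or of $y^n$ in \eqref{lift}, so its degree is at most $n$. Hence the entries of $\varphi$ have degree at most one.

Next, \eqref{lift} gives $G_1\circ\varphi(-h)=G_1\circ(-\varphi(h))$. As $G_1$ has finite stabilizer, $\varphi(-h)=\sigma\varphi(h)$ for a constant $\sigma\in\SL_2(\C)$. Then $\sigma^2=1$, so $\sigma=\pm1$. If $\sigma=1$, then $\varphi$ is constant. In that case \eqref{lift} exhibits a nonzero constant as a matrix coefficient of the nontrivial irreducible representation $V_n$, which is impossible. So $\sigma=-1$, and $\varphi$ is the restriction of a linear map on $2\times2$ matrices. By homogeneity, this map preserves the determinant. A theorem of Frobenius (\cite{Fro}) says that any such map is $h\mapsto b'hb$ or $h\mapsto b'h^{T}b$. Since $\varphi(1)=1$, we have
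$$
\varphi(h)=b^{-1}hb\quad\text{or}\quad\varphi(h)=b^{-1}h^{T}b
$$
for some $b\in\GL_2(\C)$.

Embed $V_n\otimes V_n^*$ in $\C[\SL_2]$ by sending $F\otimes\xi$ to the function $h\mapsto\xi(F\circ h)$. Let $U\neq0$ be the space of functions of $h$ spanned by the coefficients of the form \eqref{lift}. The left side of \eqref{lift} shows that $U\subseteq F_0\otimes V_n^*$. In the transposed case, the right side shows that $U$ is stable under all left translations $h\mapsto\gamma h$. But such a translation carries $F_0\otimes\xi$ to $(F_0\circ\gamma)\otimes\xi$, so it cannot preserve $U$ for every $\gamma$. Therefore $\varphi(h)=b^{-1}hb$, and by the Skolem--Noether theorem we may take $b\in\GL_2(\Q)$. Now $U=(G_1\circ b^{-1})\otimes V_n^*$, so $G_1\circ b^{-1}=\kappa F_0$ with $\kappa\in\Q^*$. Then \eqref{lift} gives $\lambda F=\kappa F\circ b$ on the orbit of $F_0$, and hence for all $F$.

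It remains to prove integrality. After rescaling $b$ and $\kappa$, write
$$
b=\gamma_1\begin{pmatrix}r&0\\0&1\end{pmatrix}\gamma_2
$$
with $\gamma_1,\gamma_2\in\GL_2(\Z)$ and $r$ a positive integer. Since $\Delta(G_1)=\Delta(F_0)$, formula \eqref{scale} gives $|\kappa|=r^{-n/2}$. Write $F_0\circ\gamma_1=\sum_j f_jx^jy^{n-j}$. Because $G_1$ is integral, so is each $\kappa r^jf_j$. If a prime $p$ divides $r$, then since $n\ge3$ we get $p^2\mid f_0$ and $p\mid f_1$. The discriminant lies in the ideal $(f_0,f_1^2)$, so $p^2\mid D$, contrary to the choice of $F_0$. Thus $r=1$ and $\kappa=\pm1$.
\end{proof}

\section{Applying a theorem of Matiyasevich}\label{encode}

We use the negative solution of Hilbert's tenth problem, completed by Matiyasevich after work of Davis, Putnam and Robinson.

\begin{theorem}\label{MRDP} (\cite{Mat}.)
There is a polynomial $f\in\Z[z_1,\dots,z_\nu]$ such that the set
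$$
\Sigma=\{m\in\Z\mid f(m,z_2,\dots,z_\nu)=0 \text{ for some } z_2,\dots,z_\nu\in\Z\}
$$
is not computable.
\end{theorem}

By Skolem's device of naming each intermediate sum and product, together with the identity $2vw=(v+w)^2-v^2-w^2$, we may enlarge $\nu$ and replace $f=0$ by a finite system of equations of the shape
\begin{equation}\label{diag}
p_0+\sum_a p_az_a+\sum_a q_az_a^2=0,\qquad p_0,p_a,q_a\in\Z.
\end{equation}
We enlarge the system once more. For each of its $\nu$ unknowns $z$, adjoin $e$ new unknowns, with equations saying that they are $z^2,z^4,\dots,z^{2^e}$. These equations can also be taken in the shape \eqref{diag}. Call the resulting system $\mathcal S$. It has $\nu'=\nu(e+1)$ unknowns. Put
$$
k=(2\nu'+2)N,\qquad M=(k-1)!.
$$
As $N$ is independent of $M$, we have $\log M=O(e\log e)$. So we may fix $e$ with $2^{2^e}>M$. Then every solution of $\mathcal S$ with coordinates in $\frac1M\Z$ is integral, because the $2^e$-th power of a nonintegral rational number has denominator greater than $M$. From now on, frames are taken with respect to this $M$.

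We now translate $\mathcal S$ into linear conditions on a tuple $(H_1,\dots,H_k)$ of forms in $V_n(\Q)$. Divide the $k$ indices into blocks of size $N$. Two blocks are labelled $0$ and $*$, and the others are labelled $a$ and $a'$ for $1\le a\le\nu'$. The conditions are the following.
\begin{enumerate}
\item[(C1)] Each block $B$ is a frame. We write $\lambda_B$ for its operator.
\item[(C2)] For every $a$,
$$
\lambda_ax^n=\lambda_{a'}x^n=\lambda_0x^n,\qquad(\lambda_a+\lambda_{a'}-2\lambda_0)\,x^{n-1}y=0.
$$
\item[(C3)] For every equation \eqref{diag} of $\mathcal S$,
\begin{multline*}
p_0\lambda_0x^n+\sum_a\frac{p_a}{M}(\lambda_a-\lambda_0)\,x^{n-1}y\\
+\sum_a\frac{q_a}{2M^2}(\lambda_a+\lambda_{a'}-2\lambda_0)\,x^{n-2}y^2=0.
\end{multline*}
\item[(C4)] $\lambda_*x^n=\lambda_0x^n+(\lambda_1-\lambda_0)\,x^{n-1}y$.
\end{enumerate}
Write each of the three monomials above as a rational combination of the $F_l$. Then (C1)--(C4) become a finite system
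\begin{equation}\label{system}
\sum_{i=1}^kc_{ji}H_i=0\qquad(j=1,\dots,w)
\end{equation}
whose coefficients $c_{ji}\in\Q$ are \emph{scalars}, not all zero.

For $m\in\Z$, let $\mu_i(m)=1+Mm$ when $i$ is in the block $*$, and let $\mu_i(m)=1$ otherwise. None of these numbers is zero.

\begin{proposition}\label{translate}
Let $m\in\Z$.
\begin{enumerate}
\item If \eqref{system} has a solution with $H_i\in\mu_i(m)\cF$ for all $i$, then $m\in\Sigma$.
\item If $m\in\Sigma$, then \eqref{system} has a solution $H_i=\mu_i(m)F_0\circ g_i$ with all $g_i\in\Gamma_M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider first operators of the special form
\begin{equation}\label{standard}
\lambda_0F=F,\qquad\lambda_aF=F\circ u(Mz_a),\qquad\lambda_{a'}F=F\circ u(-Mz_a),
\end{equation}
with $z_a\in\Q$. They satisfy (C2), and
\begin{align*}
(\lambda_a-\lambda_0)\,x^{n-1}y&=Mz_a\,x^n,\\
(\lambda_a+\lambda_{a'}-2\lambda_0)\,x^{n-2}y^2&=2M^2z_a^2\,x^n.
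\end{align*}
So (C3) says exactly that $(z_a)$ solves $\mathcal S$, and (C4) says that
\begin{equation}\label{parameter}
\lambda_*x^n=(1+Mz_1)x^n.
\end{equation}

To prove (2), take an integral solution of $\mathcal S$ with $z_1=m$. Define operators by \eqref{standard}, and let $\lambda_*$ be multiplication by $1+Mm$. The corresponding frames solve \eqref{system}. They have the required form because the matrices $h_l$ and $h_lu(\pm Mz_a)$ lie in $\Gamma_M$.

To prove (1), apply Proposition \ref{rigid} to each block, after dividing the block $*$ by $1+Mm$. It shows that $\lambda_0$, $\lambda_a$, $\lambda_{a'}$ and $(1+Mm)^{-1}\lambda_*$ belong to the group of operators $F\mapsto\pm F\circ g$ with $g\in\GL_2(\Z)$. Conditions (C2)--(C4) still hold if we replace every $\lambda_B$ by $\lambda_0^{-1}\lambda_B$, so we may assume that $\lambda_0$ is the identity.

An operator in this group that fixes $x^n$ is a substitution
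$$
(x,y)\mapsto(x,\ \epsilon y+sx),\qquad\epsilon=\pm1,\quad s\in\Z.
$$
The last equation of (C2) now reads $\epsilon_a+\epsilon_{a'}=2$ and $s_a+s_{a'}=0$. Hence \eqref{standard} holds with $z_a=s_a/M$. By (C3), the $z_a$ solve $\mathcal S$, and they are integers by the choice of $e$.

Finally, $\lambda_*x^n$ is $\pm(1+Mm)$ times the $n$-th power of a primitive integral linear form. So \eqref{parameter} gives $1+Mz_1=\pm(1+Mm)$. Since $M>2$, reduction modulo $M$ shows that the sign is positive. Thus $z_1=m$ and $m\in\Sigma$.
\end{proof}

We can now build the ring.

\begin{proof}[Proof of Theorem 1]
Let $P=(t-1)(t-2)\cdots(t-k)$, and put
$$
W=\Big\{h\in\Z[t]\ \Big|\ \sum_{i=1}^kc_{ji}h(i)=0\text{ for all }j\Big\},\qquad A=\Z+PW.
$$
Since $P\Z[t]\subseteq W$, we have $PW\cdot PW\subseteq P^2\Z[t]\subseteq PW$. So $A$ is a ring. It contains $P^2$ and $tP^2$, so its fraction field is $\Q(t)$. It is a submodule of the finite $\Z[P^2]$-module $\Z[t]$, so it is finitely generated and has integral closure $\Z[t]$. It is cut out in $\Z[t]$ by the linear conditions
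$$
h(1)=\dots=h(k),\qquad\sum_ic_{ji}\,h'(i)/P'(i)=0,
$$
so $\Z[t]/A$ is torsion-free. For $h\in\Z[t]$, we have $Ph\in A$ if and only if $h\in W$. Consequently, for $H\in V_n(\Z[t])$,
\begin{equation}\label{member}
PH\in V_n(A)\iff(H|_1,\dots,H|_k)\text{ solves \eqref{system}}.
\end{equation}

The polynomials
$$
\ell_i(t)=M\prod_{j\ne i}\frac{t-j}{i-j}\qquad(1\le i\le k)
$$
lie in $\Z[t]$, since $(i-1)!\,(k-i)!$ divides $M$. On $\{1,\dots,k\}$, the polynomial $\ell_i$ takes the value $M$ at $i$ and vanishes elsewhere. Products of the matrices $u(\ell_i)^{\pm1}$ and their transposes therefore interpolate any $k$ elements of $\Gamma_M$. That is, given $g_1,\dots,g_k\in\Gamma_M$, there is a $g\in\SL_2(\Z[t])$ with $g(i)=g_i$ for all $i$.

Fix a prime $q>\max(k,n)$. For $m\in\Z$, consider
$$
1+m\sum_{i\text{ in block }*}\ell_i(t)+P(t)\,(t^{q-k}+v)\ \in\ \Z[t,v].
$$
This polynomial has degree one in $v$, and its value at $t=i$ is $\mu_i(m)\ne0$. Its two coefficients in $\Q[t]$ are thus coprime, so it is irreducible. By Hilbert's irreducibility theorem, it stays irreducible for some integer value of $v$, which can be found by searching. In this way we compute from $m$ a monic irreducible $R_m\in\Z[t]$ of degree $q$ with $R_m(i)=\mu_i(m)$ for $1\le i\le k$. Put
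$$
\delta_m=D\,(PR_m)^{2n-2}\ \in\ P^2\Z[t]\subset A.
$$

We claim that $V_n(A)$ contains a form of type $(L,\delta_m)$ if and only if $m\in\Sigma$. Suppose that $F$ is such a form. Proposition \ref{content}, with $Q=PR_m$, gives $F=PR_mG$ with all $G|_i\in\cF$. By \eqref{member}, the forms $\mu_i(m)\,G|_i$ solve \eqref{system}. So $m\in\Sigma$ by Proposition \ref{translate}(1).

Conversely, let $m\in\Sigma$. Take $g_1,\dots,g_k$ as in Proposition \ref{translate}(2), and interpolate them by $g\in\SL_2(\Z[t])$. The form
$$
F=PR_m\,F_0\circ g
$$
is of type $(L,\delta_m)$ by \eqref{scale}, and it lies in $V_n(A)$ by \eqref{member}. This proves the claim. As $\Sigma$ is not computable, the first assertion of the theorem follows.

For the second assertion, let $m\in\Sigma$ and let $F$ be as above. By \eqref{member}, every $F\circ u(s)$ with $s\in J=P\Z[t]$ lies in $V_n(A)$, and it has the same type as $F$. The group $J/(J\cap A)\cong\Z[t]/W$ is infinite, because some $c_{ji}$ is nonzero. By Proposition \ref{infinite}, there are infinitely many classes of type $(L,\delta_m)$. When $m\notin\Sigma$ there are none. So the number of classes is finite exactly when $m\notin\Sigma$.
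\end{proof}

\section{Variants of Theorem 1}

Three natural variants are left open by our argument.

\subsection{Integrally closed domains}
Over an integrally closed finitely generated domain of characteristic zero, the forms of a given type lie in finitely many classes (see \cite{EG4}). Our construction therefore has no counterpart there. To find the classes, one has to recognize which of certain modules of rank two are free. We do not know whether this can be done effectively in general.

\subsection{Weaker conditions on the roots}
One may ask only that the form split over a given field, or impose no condition on its roots. Proposition \ref{content} then no longer applies, since it uses the transitivity of the Galois group on pairs of roots. The difference is real for $n=3$. If $\delta=b^2-4c$ with $b,c\in A$, then the reducible form $y(x^2+bxy+cy^2)$ has discriminant $\delta$. We do not know what happens in large degree.

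\subsection{Unit discriminants}
Each $\delta_m$ lies in the conductor of $A$ in $\Z[t]$. This is what allows the matrices $g(1),\dots,g(k)$ to vary independently while the coefficients of the form remain in $A$. Theorem 1 thus gives no obstruction to an effective result for forms whose discriminant is a unit of $A$.

\end{document}
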